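\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\mbf}[1]{\mathbf{#1}}
\newcommand{\mcf}[1]{\mathcal{#1}}
\newcommand{\defn}{\triangleq}
\newcommand{\CAA}{\mathcal{C}_{\mathrm{AA}(j)}(t,q)}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{define}{Definition}

\begin{document}

\title{A short proof of the inner bound on the\\ average authentication capacity region}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper concerns the trade-off among message rate, authentication rate, and key consumption rate. One secret key must protect $j$ transmissions from an adversary who overhears them through a noisy channel and may replace what the destination receives. Perazzone, Graves, Yu, and Blum obtained an inner bound on this region by constructing two kinds of authentication code and composing them.

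We give a short, self-contained proof of their whole bound. An ordinary channel code is turned into an authentication code by assigning a random codeword to each round, key, and message. Two applications of a Chernoff bound control false authentication in terms of one number, the maximal leakage of the channel code. A counting argument then bounds that number for every superposition codebook. One of the four hypotheses of the original theorem is not needed.
\end{abstract}

\section{Introduction}

A receiver can detect forgeries only if, under its key, most codewords are invalid. Leaving codewords unused costs message rate, and hiding which ones are valid costs key. An adversary learns something about the valid codewords from each transmission he overhears, so the second cost depends on the number of transmissions and on the noise in his channel.

Simmons~\cite{Simmons} studied the noiseless problem. Lai et al.~\cite{Lai} showed that noise at the adversary allows a key to be reused, and Gungor and Koksal~\cite{GK} derived error exponents for keys of positive rate. Perazzone et al.~\cite{PartI} then proved an inner bound on the three-rate region for any fixed number of rounds. Their companion paper~\cite{PartII} determines the one-round region under a metric that discards the adversary's unlikely observations. That result does not give the bound of~\cite{PartI}, since unlikely observations can dominate the average probability of false authentication.

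Our aim is a simpler proof of the main result of~\cite{PartI}, its Theorem~5. The simplification comes from keeping the key out of the channel codebook. The proof then separates into two short parts. One deals with keys and rounds, and uses no property of the channels beyond two numbers. The other bounds those numbers, and involves neither keys nor rounds.

Section~\ref{sec:for} formulates the problem, and Section~\ref{sec:prior} reviews the earlier proof and the ideas we borrow. Section~\ref{sec:main} states the two parts and deduces the inner bound. Section~\ref{sec:ex} gives examples. The two parts are proved in the appendices.

\section{Formulation}\label{sec:for}

\subsection{Notation}

Alphabets are finite, logarithms are to base $2$, and $|a|^+=\max(a,0)$. Bold letters denote sequences of length $n$, and $v^n$ is the $n$-fold product of a distribution or channel $v$. The sets of distributions on $\mcf{X}$ and of channels from $\mcf{X}$ to $\mcf{Y}$ are $\mcf{P}(\mcf{X})$ and $\mcf{P}(\mcf{Y}|\mcf{X})$. Entropy and mutual information under a joint distribution $V$ are written $H_V$ and $I_V$. The \emph{type} of a tuple of sequences is its joint empirical distribution.

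\subsection{Model}

We use the model and names of~\cite{PartI}. Fix channels $t\in\mcf{P}(\mcf{Y}|\mcf{X})$ and $q\in\mcf{P}(\mcf{Z}|\mcf{X})$, and a number of rounds $j\geq 1$. Alice and Bob share a key $K$, uniform on $\mcf{K}$. Alice has messages $M_1,\dots,M_j$, uniform on $\mcf{M}$. The key and the messages are mutually independent.

In round $i$, Alice sends $\mbf{X}_i$, a stochastic function of $(M_i,K)$. The adversary, Gr\'ima, observes $\mbf{Z}_i\sim q^n(\cdot|\mbf{X}_i)$. If he does not attack, Bob observes $\mbf{Y}_i\sim t^n(\cdot|\mbf{X}_i)$. If he attacks, he chooses $\mbf{Y}_i$ as any stochastic function of $\mbf{Z}^i=(\mbf{Z}_1,\dots,\mbf{Z}_i)$. From $(\mbf{Y}_i,K)$, Bob outputs a message or the alarm symbol $\mbf{!}$. The encoder and decoder may depend on $i$, and Gr\'ima knows them.

\subsection{Operational Definitions}

The \emph{message error} $\varepsilon$ of a code is the probability that Bob's output differs from $M_i$ when there is no attack, maximized over $i$.\footnote{A minimum over $i$ is printed in~\cite{PartI}. The maximum is the stronger requirement.} The \emph{false authentication probability} $\omega$ is the probability that his output lies in $\mcf{M}\setminus\{M_i\}$, maximized over $i$ and over attacks. Both probabilities average over the key, the messages, and the noise.

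\begin{define}[{\cite[Definitions~1 and~2]{PartI}}]
A triple $(r,\alpha,\kappa)$ lies in the \emph{average authentication capacity region} $\CAA$ if there are codes, one for each block length $n$, with
\[
|\mcf{M}|\geq 2^{nr-o(n)},\qquad \omega\leq 2^{-n\alpha+o(n)},\qquad |\mcf{K}|\leq 2^{nj\kappa+o(n)},\qquad \varepsilon\to0 .
\]
\end{define}

We will build such codes from channel codes that have no key.

\begin{define}
An \emph{$(N,\epsilon,\Lambda)$ base code} of block length $n$ consists of an index set $\mcf{N}$ of size $N$, a stochastic encoder from $\mcf{N}$ to $\mcf{X}^n$, and a decoder $d:\mcf{Y}^n\to\mcf{N}$. Here $\epsilon$ is the probability of decoding error over $t^n$ for a uniform index, and
\[
\Lambda\defn\sum_{\mbf{z}}\max_{c\in\mcf{N}}p(\mbf{z}|c),
\]
where $p(\mbf{z}|c)$ is the probability that Gr\'ima observes $\mbf{z}$ when index $c$ is encoded.
\end{define}

\section{Prior methods}\label{sec:prior}

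\subsection{Simmons' and Lai's strategies}

In Simmons' strategy~\cite{Simmons}, the key selects a sparse set of valid words. Choosing these sets at random is a familiar existence argument in the noiseless case; see, for example,~\cite{GN}. In the strategy of Lai et al.~\cite{Lai}, a wiretap code carries the key itself, so that a forger must guess it. Chen et al.~\cite{Chen} instead send a hash of the message through a strongly secure code. Our construction is Simmons' strategy, applied to the indices of a base code. The point of our analysis is that it already captures the gain of Lai's strategy.

\subsection{The proof of Perazzone et al.}

The only earlier proof of the inner bound that we know is that of~\cite{PartI}. It first builds the key into a superposition codebook~\cite[Theorem~3]{PartI}. Security is then a property of the random codebook. It is proved by estimating how many cloud centers, messages, and keys are compatible with given observations and conditional types, and a separate lemma handles the dependence between rounds. A second random code adds Simmons' strategy~\cite[Theorem~4]{PartI}, and Fourier--Motzkin elimination gives the region. We keep the two-layer shape of that codebook and the idea of a fresh assignment in each round. We use none of the results of~\cite{PartI}.

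\subsection{Leakage and strong converses}

The quantity $\log\Lambda$ is the \emph{maximal leakage} of Issa et al.~\cite{IWK}, and $\Lambda/N$ is Gr\'ima's best probability of decoding a uniform index. Bounding it is therefore a strong converse problem. We adapt to two layers the standard counting argument for the exponent of Dueck and K\"orner~\cite{DK}. Adding security to an arbitrary channel code by a random partition is an established technique for wiretap channels~\cite{YSP}, and our estimate~\eqref{eq:first} is of the same kind as min-entropy guarantees for hashing~\cite{PB}. For reliability we use superposition coding~\cite{Cover} with threshold decoding~\cite{Shannon}.

\section{Main Contributions}\label{sec:main}

The first result converts any base code into an authentication code.

\begin{theorem}\label{thm:table}
Take an $(N,\epsilon,\Lambda)$ base code of block length $n$ and nonempty finite sets $\mcf{M}$ and $\mcf{K}$. Put $\theta=(|\mcf{M}|-1)/N$ and $s=\log\left(8jN|\mcf{K}||\mcf{Z}|^{nj}\right)$. There is a $j$-round code with
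\begin{equation}\label{eq:oneshot}
\varepsilon\leq 2j(\epsilon+\theta)
\qquad\text{and}\qquad
\omega\leq 2\theta+\frac{s}{|\mcf{K}|}\left(2+\frac{s\Lambda}{|\mcf{M}|}\right)^{j}.
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:table}. The first term in the bound on $\omega$ corresponds to a blindly chosen index being valid. The second corresponds to guessing the key: Gr\'ima starts with probability $1/|\mcf{K}|$, and each round multiplies this by at most the factor in parentheses.

To describe the base code, fix finite sets $\mcf{U},\mcf{W}$ and distributions $\tau\in\mcf{P}(\mcf{W})$, $\sigma\in\mcf{P}(\mcf{U}|\mcf{W})$, and $\rho\in\mcf{P}(\mcf{X}|\mcf{U})$. As in~\cite{PartI}, assume that $u$ determines $w$: there is a map $h$ such that $\sigma(u|w)>0$ implies $w=h(u)$. Let $P(w,u,x,y)=\tau(w)\sigma(u|w)\rho(x|u)t(y|x)$ and
\[
R_0\defn I_P(W;Y),\qquad R_1\defn I_P(U;Y|W),\qquad R\defn R_0+R_1=I_P(U;Y).
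\]
For a distribution $V$ of $(U,X,Z)$, set $W=h(U)$ and define
\begin{align}
D_V&\defn\sum_{u,x,z}V(u,x,z)\log\frac{V(z|u,x)}{q(z|x)},\notag\\
J(V)&\defn D_V+\max\left\{0,\;R_1-I_V(U;Z|W),\;R-I_V(U;Z)\right\},\label{eq:J}\\
L&\defn\min\left\{J(V):V_{UX}=P_{UX}\right\}.\notag
\end{align}
The choice $V(z|u,x)=q(z|x)$ shows that $L\leq R$.

This $L$ is the function $\mathbb{L}(t,q|\rho,\sigma,\tau)=\min_\nu\left(\mathbb{F}+|\mathbb{S}|^+\right)$ of~\cite{PartI}. There, $\mathbb{F}$ is the minimum of $D_V$ subject to $V_{UX}=P_{UX}$ and $V_{Z|U}=\nu$, while
\[
\mathbb{S}=R_1-I_V(U;Z|W)+\left|R_0-I_V(W;Z)\right|^+ .
\]
Since $I_V(U;Z)=I_V(W;Z)+I_V(U;Z|W)$, the maximum in~\eqref{eq:J} equals $|\mathbb{S}|^+$.

\begin{theorem}\label{thm:base}
There are base codes, one for each block length $n$, with
\[
N=2^{nR+o(n)},\qquad \epsilon\to0,\qquad \Lambda\leq 2^{n(R-L)+o(n)}.
\]
\end{theorem}

The proof is in Appendix~\ref{app:base}. Substituting these codes into Theorem~\ref{thm:table} gives the inner bound.

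\begin{theorem}\label{thm:main}
Let $r,\alpha,\kappa\geq0$. If, for some $\rho,\sigma,\tau$ as above,
\begin{equation}\label{eq:region}
r+\alpha\leq R,\qquad (1+j^{-1})\alpha-\kappa\leq L,\qquad \alpha\leq j\kappa,
\end{equation}
then $(r,\alpha,\kappa)\in\CAA$.
\end{theorem}

\begin{IEEEproof}
The last two conditions together say that
\begin{equation}\label{eq:key}
j\kappa\geq\alpha+j|\alpha-L|^+ .
\end{equation}
Apply Theorem~\ref{thm:table} to the codes of Theorem~\ref{thm:base}, with $|\mcf{M}|=\lceil N2^{-n\alpha}/n\rceil$ and $|\mcf{K}|=\lceil 2^{nj\kappa}\rceil$. Then $|\mcf{M}|\geq 2^{n(R-\alpha)-o(n)}\geq 2^{nr-o(n)}$. Also,
\[
\theta\leq 2^{-n\alpha}/n,\qquad s=O(n),\qquad \Lambda/|\mcf{M}|\leq 2^{n(\alpha-L)+o(n)}.
\]
By~\eqref{eq:oneshot} and~\eqref{eq:key}, we get $\varepsilon\to0$ and
\[
\omega\leq 2\cdot2^{-n\alpha}+2^{-n\left(j\kappa-j|\alpha-L|^+\right)+o(n)}\leq 2^{-n\alpha+o(n)},
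\]
as required.
\end{IEEEproof}

Theorem~5 of~\cite{PartI} reaches the same conclusion from~\eqref{eq:region} and the further hypothesis $(1+j^{-1})\alpha-\kappa\leq R_1$. It therefore follows in full, including boundary points. We do not claim that dropping this hypothesis enlarges the union over $\rho,\sigma,\tau$.

The intermediate region~\cite[Theorem~3]{PartI} follows as well, because its hypotheses include $r+\alpha\leq R$, $\alpha\leq L$, and $\alpha\leq j\kappa$. The composition rule~\cite[Theorem~4]{PartI} is no longer needed. Since it is of separate interest, Appendix~\ref{app:comp} derives it from a classical construction.

\section{Examples}\label{sec:ex}

Condition~\eqref{eq:key} asks for $n\alpha$ bits of key once, and for $n|\alpha-L|^+$ more bits in each round. The two strategies of Section~\ref{sec:prior} appear as its extremes.

Suppose first that $Z=X$. Taking $V(z|u,x)=q(z|x)$ and using data processing gives $L=0$. The key then has $(j+1)n\alpha$ bits. This is the cost of the Wegman--Carter scheme~\cite{WC}, and for $j=1$ it is Simmons' relation $\alpha=\kappa/2$.

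Suppose instead that $q(z|x)$ does not depend on $x$. Then $D_V\geq I_V(U,X;Z)\geq I_V(U;Z)$, so $L=R\geq\alpha$. Now $n\alpha$ bits of key serve all $j$ rounds, as in Lai's strategy.

\appendices

\section{Code construction primer}

We use three elementary facts about types~\cite[Chapter~2]{CK}, valid over any fixed finite alphabets.
\begin{itemize}
\item[(T1)] The number of types is polynomial in $n$.
\item[(T2)] Given $\mbf{x}$, at most $2^{nH_V(Y|X)}$ sequences $\mbf{y}$ make $(\mbf{x},\mbf{y})$ have type $V$.
\item[(T3)] If $(\mbf{x},\mbf{y})$ has type $V$ and $v$ is a channel, then $v^n(\mbf{y}|\mbf{x})=2^{-n[H_V(Y|X)+D]}$, where $D=\sum_{x,y}V(x,y)\log\frac{V(y|x)}{v(y|x)}\geq0$.
\end{itemize}
We also use the following form of the Chernoff bound.

\begin{lemma}\label{lem:chernoff}
Let $S$ be a finite sum of independent random variables with values in $[0,b]$, and let $\mathbb{E}S\leq\mu$. Then $\Pr(S>2\mu+sb)\leq2^{-s}$ for every $s\geq0$.
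\end{lemma}

\begin{IEEEproof}
The case $b=0$ is trivial, so rescale to $b=1$. Each summand $A$ satisfies $\mathbb{E}2^{A}\leq1+\mathbb{E}A\leq e^{\mathbb{E}A}$. Hence $\mathbb{E}2^S\leq e^{\mu}\leq2^{2\mu}$, and Markov's inequality applies.
\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:table}}\label{app:table}

\subsection{Code construction}

\noindent\textbf{Random table:} For each round $i$, key $k$, and message $m$, draw $C_i(k,m)$ independently and uniformly from $\mcf{N}$.

\noindent\textbf{Encoder:} In round $i$, Alice sends the index $C_i(K,M_i)$ with the base code.

\noindent\textbf{Decoder:} Bob outputs the first $m$, in a fixed order, with $C_i(K,m)=d(\mbf{Y}_i)$. If there is none, he outputs $\mbf{!}$.

\subsection{Message error analysis}

Without an attack, Bob errs only if the base decoder errs, or if $C_i(K,m)=C_i(K,M_i)$ for some $m\neq M_i$. Averaged over the table, the transmitted index is uniform, so these events have probabilities $\epsilon$ and at most $\theta$. Sum over the rounds and apply Markov's inequality. With probability at least $1/2$, the table satisfies $\varepsilon\leq2j(\epsilon+\theta)$.

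\subsection{Authentication rate analysis}

We apply Lemma~\ref{lem:chernoff} first to a sum over messages, and then to a sum over keys.

Let $\bar p(\mbf{z})=N^{-1}\sum_cp(\mbf{z}|c)$. Given the table and $K=k$, Gr\'ima's observations in different rounds are independent, with laws
\[
p_i(\mbf{z}|k)\defn\frac1{|\mcf{M}|}\sum_mp\big(\mbf{z}\big|C_i(k,m)\big).
\]
As a function of the table, this is a sum of independent terms. Its mean is $\bar p(\mbf{z})$, and each term is at most $\max_cp(\mbf{z}|c)/|\mcf{M}|$. There are at most $2^s/8$ triples $(i,k,\mbf{z})$. By Lemma~\ref{lem:chernoff} and the union bound, with probability at least $7/8$,
\begin{equation}\label{eq:first}
p_i(\mbf{z}|k)\leq b(\mbf{z})\defn2\bar p(\mbf{z})+\frac{s}{|\mcf{M}|}\max_cp(\mbf{z}|c)
\qquad\text{for all }i,k,\mbf{z}.
\end{equation}
The function $b$ does not depend on the table, and $\sum_{\mbf{z}}b(\mbf{z})=2+s\Lambda/|\mcf{M}|$.

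Next fix a round $i$, observations $\mbf{z}^i$, and an index $c$. Given the table and $K=k$, the probability that Gr\'ima observes $\mbf{z}^i$ and that $c$ is assigned to a message other than $M_i$ is
\[
A_k(\mbf{z}^i,c)\defn\Bigg(\prod_{\ell<i}p_\ell(\mbf{z}_\ell|k)\Bigg)\frac1{|\mcf{M}|}\sum_mp\big(\mbf{z}_i\big|C_i(k,m)\big)\,1\big\{C_i(k,m')=c\text{ for some }m'\neq m\big\}.
\]
For each $m$, the factors depend on disjoint sets of table entries, and the indicator has mean at most $\theta$. Hence
\[
\mathbb{E}A_k(\mbf{z}^i,c)\leq\theta\prod_{\ell\leq i}\bar p(\mbf{z}_\ell).
\]
Different keys use disjoint entries, so the truncated variables
\[
A'_k(\mbf{z}^i,c)\defn\min\Big\{A_k(\mbf{z}^i,c),\;\prod_{\ell\leq i}b(\mbf{z}_\ell)\Big\},\qquad k\in\mcf{K},
\]
are independent. There are at most $2^s/8$ triples $(i,\mbf{z}^i,c)$. By Lemma~\ref{lem:chernoff} and the union bound again, with probability at least $7/8$,
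\begin{equation}\label{eq:second}
\frac1{|\mcf{K}|}\sum_kA'_k(\mbf{z}^i,c)\leq2\theta\prod_{\ell\leq i}\bar p(\mbf{z}_\ell)+\frac{s}{|\mcf{K}|}\prod_{\ell\leq i}b(\mbf{z}_\ell)
\qquad\text{for all }i,\mbf{z}^i,c.
\end{equation}

Since $\frac12+\frac18+\frac18<1$, some table satisfies the message error bound, \eqref{eq:first}, and~\eqref{eq:second}. Fix it. Dropping the indicator shows that $A_k\leq\prod_{\ell\leq i}p_\ell(\mbf{z}_\ell|k)$, so~\eqref{eq:first} gives $A'_k=A_k$.

A forgery $\mbf{y}$ in round $i$ succeeds only if $c=d(\mbf{y})$ is assigned, under the true key, to a message other than $M_i$. Gr\'ima chooses $\mbf{y}$ from $\mbf{z}^i$ alone, so his success probability is at most
\[
\sum_{\mbf{z}^i}\max_c\frac1{|\mcf{K}|}\sum_kA_k(\mbf{z}^i,c)
\leq2\theta+\frac{s}{|\mcf{K}|}\left(2+\frac{s\Lambda}{|\mcf{M}|}\right)^{i},
\]
by summing~\eqref{eq:second} over $\mbf{z}^i$. Since $i\leq j$, this proves~\eqref{eq:oneshot}.\hfill$\blacksquare$

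\section{Proof of Theorem~\ref{thm:base}}\label{app:base}

\subsection{Code construction}

Let $\delta=n^{-1/3}$, and let $N_a=\lceil2^{n(R_a-2\delta)}\rceil$ for $a=0,1$. The indices are pairs $c=(c_0,c_1)$ with $1\leq c_a\leq N_a$. Thus $N_a\leq2\cdot2^{nR_a}$ and $N=N_0N_1=2^{nR+o(n)}$. Call a distribution on $\mcf{U}\times\mcf{X}$ \emph{typical} if each of its entries is within $\delta$ of the corresponding entry of $P_{UX}$.

\noindent\textbf{Random codebook:} Draw cloud centers $\mbf{w}(c_0)\sim\tau^n$ independently. Given these, draw $\mbf{u}(c)\sim\sigma^n(\cdot|\mbf{w}(c_0))$ independently.

\noindent\textbf{Encoder:} On input $c$, draw a fresh $\mbf{x}\sim\rho^n(\cdot|\mbf{u}(c))$. Send it if the type of $(\mbf{u}(c),\mbf{x})$ is typical. Otherwise send a fixed word $\mbf{x}_*$, the same for all $c$.

\noindent\textbf{Decoder:} Output the unique $c$ that passes both of the tests
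\begin{equation}\label{eq:tests}
P_{Y|U}^n(\mbf{y}|\mbf{u}(c))\geq2^{n(R-\delta)}P_Y^n(\mbf{y}),
\qquad
P_{Y|U}^n(\mbf{y}|\mbf{u}(c))\geq2^{n(R_1-\delta)}P_{Y|W}^n(\mbf{y}|\mbf{w}(c_0)).
\end{equation}
If there is no unique such index, output $(1,1)$.

\subsection{Message error analysis}

Fix the input $c$ and average over the codebook. The pair $(\mbf{u}(c),\mbf{x})$ has law $P_{UX}^n$. By Chebyshev's inequality, its type is atypical with probability $O(1/(n\delta^2))=o(1)$. At a cost of $o(1)$, we may therefore analyze the encoder that always sends $\mbf{x}$.

For the true index, the two log-likelihood ratios in~\eqref{eq:tests} are sums of $n$ i.i.d.\ bounded variables, of means $R$ and $R_1$ respectively. By Chebyshev's inequality, $c$ passes both tests with probability $1-o(1)$.

Now take $c'\neq c$, and condition on $\mbf{Y}$ and $\mbf{w}(c_0)$. If $c_0'\neq c_0$, then $P_{Y|U}^n(\mbf{Y}|\mbf{u}(c'))$ has conditional mean $P_Y^n(\mbf{Y})>0$. By Markov's inequality, $c'$ passes the first test with probability at most $2^{-n(R-\delta)}$. If $c'_0=c_0$, the conditional mean is $P^n_{Y|W}(\mbf{Y}|\mbf{w}(c_0))>0$, and $c'$ passes the second test with probability at most $2^{-n(R_1-\delta)}$. The average error is thus at most
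\[
o(1)+(N_0-1)N_12^{-n(R-\delta)}+(N_1-1)2^{-n(R_1-\delta)}\leq o(1)+3\cdot2^{-n\delta}=o(1).
\]
Fix a codebook whose error $\epsilon$ is at most this average.

\subsection{Leakage analysis}

We use only one property of the codebook: applying $h$ to each letter of $\mbf{u}(c)$ gives $\mbf{w}(c_0)$. Let $V$ range over the types on $\mcf{U}\times\mcf{X}\times\mcf{Z}$ for which $V_{UX}$ is typical. By the definition of the encoder,
\begin{equation}\label{eq:split}
p(\mbf{z}|c)\leq q^n(\mbf{z}|\mbf{x}_*)+\sum_Vp_V(\mbf{z}|c),
\qquad
p_V(\mbf{z}|c)\defn\sum_{\substack{\mbf{x}:\,(\mbf{u}(c),\mbf{x},\mbf{z})\\ \text{has type }V}}\rho^n(\mbf{x}|\mbf{u}(c))\,q^n(\mbf{z}|\mbf{x}).
\end{equation}
By (T2), the last sum has at most $2^{nH_V(X|U,Z)}$ terms. By (T3), each term is at most $2^{-n[H_V(X|U)+H_V(Z|U,X)+D_V]}$. The chain rule gives
\begin{equation}\label{eq:height}
p_V(\mbf{z}|c)\leq2^{-n[H_V(Z|U)+D_V]}.
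\end{equation}

If $p_V(\mbf{z}|c)>0$, then $(\mbf{u}(c),\mbf{z})$ has type $V_{UZ}$, the pair $(\mbf{w}(c_0),\mbf{z})$ has type $V_{WZ}$, and $\mbf{z}$ has type $V_Z$. Apply (T2) to each of these three statements. The number of $\mbf{z}$ with $\max_cp_V(\mbf{z}|c)>0$ is at most
\begin{equation}\label{eq:width}
\min\left\{N2^{nH_V(Z|U)},\;N_02^{nH_V(Z|W)},\;2^{nH_V(Z)}\right\}.
\end{equation}
Multiplying~\eqref{eq:height} by~\eqref{eq:width}, and using $N_a\leq2\cdot2^{nR_a}$,
\[
\sum_{\mbf{z}}\max_cp_V(\mbf{z}|c)
\leq4\cdot2^{n\left[\min\{R,\;R_0+I_V(U;Z|W),\;I_V(U;Z)\}-D_V\right]}
=4\cdot2^{n[R-J(V)]}.
\]

Let $L_n$ be the minimum of $J$ over all distributions whose $(U,X)$-marginal is typical. The function $J$ is lower semicontinuous on a compact simplex. As $\delta\to0$, every limit point of minimizers has marginal $P_{UX}$. Hence $\liminf_n L_n\geq L$. Finally, \eqref{eq:split}, (T1), and $L\leq R$ give
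\[
\Lambda\leq1+n^{O(1)}2^{n(R-L_n)}\leq2^{n(R-L)+o(n)}.
\]
This completes the proof of Theorem~\ref{thm:base}, and with it that of Theorem~\ref{thm:main}.\hfill$\blacksquare$

\section{The composition rule}\label{app:comp}

Nothing above depends on this appendix. Theorem~4 of~\cite{PartI} states that if $(r,\alpha,\kappa)\in\CAA$ and $0\leq\beta<r$, then
\[
\left(r-\beta,\;\alpha+\beta,\;\kappa+(1+j^{-1})\beta\right)\in\CAA .
\]
It follows from the construction of Wegman and Carter~\cite{WC} with a polynomial hash~\cite{denBoer}.

\begin{IEEEproof}
Assume $\beta>0$, and take a code of large block length $n$ for $(r,\alpha,\kappa)$. Let $\mcf{T}$ be the field with $2^{\lceil n\beta\rceil}$ elements. Choose a new message set $\mcf{M}'\subseteq\mcf{T}^\lambda$ of size $\lfloor|\mcf{M}|/|\mcf{T}|\rfloor$. A constant $\lambda$ suffices, because $\varepsilon\leq1/2$ forces $|\mcf{M}|\leq2|\mcf{Y}|^n$. Identify $\mcf{M}'\times\mcf{T}$ with a subset of $\mcf{M}$; this subset contains at least half of $\mcf{M}$.

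Extend the key by independent uniform elements $G,S_1,\dots,S_j$ of $\mcf{T}$. In round $i$, the tag of $m=(m_1,\dots,m_\lambda)$ is $S_i+\sum_{a=1}^\lambda m_aG^a$. Alice sends her message $M_i$ and its tag $T_i$ with the old code. Bob accepts the old decoder's output only if it is a correctly tagged message.

Because of the pads $S_i$, the pairs $(M_i,T_i)$ are i.i.d.\ uniform on $\mcf{M}'\times\mcf{T}$, and they are independent of $G$ and the old key. Their joint law is at most $2^j$ times the uniform law on $\mcf{M}^j$. On these inputs, the old code therefore has error at most $2^j\varepsilon$ and false authentication probability at most $2^j\omega$. Moreover, $G$ is independent of the whole run of the old code, including any attack.

A false acceptance requires the old decoder to output a pair $(m',T')$ with $m'\neq M_i$. It also requires $\sum_{a}(m'-M_i)_aG^a=T'-T_i$, which holds for at most $\lambda$ values of $G$. The new false authentication probability is thus at most $2^j\omega\lambda/|\mcf{T}|\leq2^{-n(\alpha+\beta)+o(n)}$. There are at least $2^{n(r-\beta)-o(n)}$ messages and exactly $|\mcf{K}||\mcf{T}|^{j+1}$ keys, which gives the stated rates.
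\end{IEEEproof}

\begin{thebibliography}{99}

\bibitem{Simmons} G.~J. Simmons, ``Authentication theory/coding theory,'' in \emph{Advances in Cryptology, CRYPTO '84}, Springer, 1985, pp.~411--431.

\bibitem{Lai} L.~Lai, H.~El~Gamal, and H.~V. Poor, ``Authentication over noisy channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~2, pp.~906--916, 2009.

\bibitem{GK} O.~Gungor and C.~E. Koksal, ``On the basic limits of RF-fingerprint-based authentication,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~8, pp.~4523--4543, 2016.

\bibitem{PartI} J.~Perazzone, E.~Graves, P.~Yu, and R.~Blum, ``Secret key authentication capacity region, Part~I: average authentication rate,'' arXiv:2001.01668, 2020.

\bibitem{PartII} E.~Graves, J.~Perazzone, P.~Yu, and R.~Blum, ``Secret key authentication capacity region, Part~II: typical authentication rate,'' arXiv:2001.01667, 2020.

\bibitem{GN} P.~Gemmell and M.~Naor, ``Codes for interactive authentication,'' in \emph{Advances in Cryptology, CRYPTO '93}, Springer, 1994, pp.~355--367.

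\bibitem{Chen} D.~Chen, N.~Zhang, N.~Cheng, K.~Zhang, K.~Yang, Z.~Qin, and X.~Shen, ``Multi-message authentication over noisy channel with secure channel codes,'' arXiv:1708.02888, 2017.

\bibitem{IWK} I.~Issa, A.~B. Wagner, and S.~Kamath, ``An operational approach to information leakage,'' arXiv:1807.07878, 2018.

\bibitem{DK} G.~Dueck and J.~K\"orner, ``Reliability function of a discrete memoryless channel at rates above capacity,'' \emph{IEEE Trans. Inf. Theory}, vol.~25, no.~1, pp.~82--85, 1979.

\bibitem{YSP} W.~Yang, R.~F. Schaefer, and H.~V. Poor, ``Finite-blocklength bounds for wiretap channels,'' arXiv:1601.06055, 2016.

\bibitem{PB} M.~Pathegama and A.~Barg, ``R\'enyi divergence-based uniformity guarantees for $k$-universal hash functions,'' arXiv:2410.16459, 2024.

\bibitem{Cover} T.~M. Cover, ``Broadcast channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~18, no.~1, pp.~2--14, 1972.

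\bibitem{Shannon} C.~E. Shannon, ``Certain results in coding theory for noisy channels,'' \emph{Information and Control}, vol.~1, no.~1, pp.~6--25, 1957.

\bibitem{WC} M.~N. Wegman and J.~L. Carter, ``New hash functions and their use in authentication and set equality,'' \emph{J. Comput. Syst. Sci.}, vol.~22, no.~3, pp.~265--279, 1981.

\bibitem{CK} I.~Csisz\'ar and J.~K\"orner, \emph{Information Theory: Coding Theorems for Discrete Memoryless Systems}, 2nd~ed. Cambridge University Press, 2011.

\bibitem{denBoer} B.~den Boer, ``A simple and key-economical unconditional authentication scheme,'' \emph{J. Computer Security}, vol.~2, pp.~65--71, 1993.

\end{thebibliography}

\end{document}
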